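\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{corollaryABC}[theoremABC]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sB}{\mathscr{B}}
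\newcommand{\sN}{\mathscr{N}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Kontsevich spaces of Fano type]{Kontsevich spaces of Fano type and Cox rings of spaces of rational quintics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which Kontsevich spaces of $n$--pointed genus $0$ stable maps of degree $d$ are of Fano type. For maps to projective space we construct log Fano boundaries whenever $n+d\le 6$, apart from two families which we leave undecided. In particular, $\Mbar_{0,0}(\PP^r,5)$ is a Mori dream space for every $r$, which answers a question of Chen and Coskun in degree five. We also show that no Kontsevich space of a flag variety is of Fano type when $n+d\ge 7$. For complete flag varieties of any Lie type, the condition $n+d\le 6$ is necessary and sufficient.
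\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Kontsevich space $\Mbar_{0,n}(\PP^r,d)$ compactifies the family of $n$--pointed rational curves of degree $d$ in $\PP^r$, and many classical parameter spaces of curves occur among its birational models. Finite generation of its Cox ring would organize its rational contractions into finitely many chambers \cite{HK00}. The most useful sufficient condition for finite generation is that the space be of Fano type \cite{BCHM10}.

The divisor theory of these spaces is well developed. Pandharipande \cite{P97,P99} found their canonical classes and Picard groups. Coskun, Harris and Starr determined the effective cone for $n=0$ and $r\ge d$ \cite{CHS08}, and expressed the nef cone in terms of that of $\Mbar_{0,n+d}/S_d$ \cite{CHS09}. Chen \cite{Ch08} ran the Mori program for twisted cubics, and Chen and Coskun \cite[Question~3.21]{CC11} asked whether $\Mbar_{0,0}(\PP^d,d)$ is a Mori dream space. Spaces of conics are spherical, and were studied by Casarotti, Corniani and Massarenti \cite{CCM23}. Very recently, Massarenti \cite{Mas26} proved that $\Mbar_{0,0}(\PP^r,d)$ is of Fano type for $d\le 4$ and all $r$. For quartics in $\PP^4$, his boundary is a small perturbation of a combination of a boundary divisor and the determinantal divisor of degenerate curves.

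In degree zero the picture is complete: $\Mbar_{0,n}$ is of Fano type exactly for $n\le 6$ (see \cite{KM13,HK00}), and Braun \cite{Bra26} showed that $\Mbar_{0,7}$ is not even a Mori dream space. We know of no comparable statement in positive degree. In this paper we show that the same threshold governs the Kontsevich spaces, with $n+d$ in place of $n$, up to two possible exceptions. The following is our first result; it is proved as Theorem~\ref{thm:positive}.

\begin{theoremABC}\label{thm:A}
Let $r,d\ge 1$ and $n\ge 0$ satisfy $n+d\le 6$. If $(n,d)=(0,6)$ assume that $r=1$, and if $(n,d)=(1,5)$ assume that $r\le 2$. Then:
\begin{enumerate}
\item $\Mbar_{0,n}(\PP^r,d)$ is of Fano type.
\item It is a Mori dream space, and the spectrum of its Cox ring has log terminal singularities.
\end{enumerate}
In particular, $\Mbar_{0,0}(\PP^r,5)$ is a Mori dream space for every $r\ge1$.
\end{theoremABC}

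As in \cite{CHS09}, we mark the $d$ points where a curve meets a fixed hyperplane. Expansion in partial fractions then identifies the maps transverse to the hyperplane with a vector bundle over $\Mbar_{0,n+d}\times(\PP^{r-1})^d$. On this bundle we write down a volume form whose denominator involves minors of all sizes of the matrix of residues. The singularities of its polar divisor need to be controlled only on the transverse locus, because the translates of this locus cover the Kontsevich space.

The bound $n+d\le 6$ cannot be improved, whatever the homogeneous target. For a curve class $\beta$ on a flag variety, let $|\beta|$ be the sum of its coefficients in the basis of Schubert curves. Theorem~\ref{thm:negative} gives the following.

\begin{theoremABC}\label{thm:B}
Let $V$ be a flag variety and $\beta\neq0$ an effective curve class. If $n+|\beta|\ge 7$, then $\Mbar_{0,n}(V,\beta)$ is not of Fano type. If $n+|\beta|\ge 8$, then it is not of Calabi--Yau type.
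\end{theoremABC}

For complete flag varieties the minors are not needed. Their place is taken by the symplectic form of Finkelberg, Kuznetsov, Markarian and Mirkovi\'c \cite{FKMM99} on the fibers of an evaluation map, and there are no exceptions (Theorem~\ref{thm:flags}).

\begin{theoremABC}\label{thm:C}
Let $\sG$ be a semisimple group, $\sB$ a Borel subgroup, and $\beta\ne0$ an effective curve class on $\sG/\sB$. Then $\Mbar_{0,n}(\sG/\sB,\beta)$ is of Fano type if and only if $n+|\beta|\le 6$.
\end{theoremABC}

For projective spaces, Theorems~\ref{thm:A} and~\ref{thm:B} combine as follows.

\begin{corollaryABC}\label{cor:D}
Let $r,d\ge1$ and $(n,d)\notin\{(0,6),(1,5)\}$. Then $\Mbar_{0,n}(\PP^r,d)$ is of Fano type if and only if $n+d\le 6$.
\end{corollaryABC}

We do not decide whether $\Mbar_{0,0}(\PP^r,6)$ for $r\ge2$, or $\Mbar_{0,1}(\PP^r,5)$ for $r\ge3$, is of Fano type. Note also that Theorem~\ref{thm:B} makes no assertion on finite generation of the Cox ring.

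\subsection*{Organization of the paper}
Section~\ref{Sec1} collects standard facts and a criterion for being of Fano type. In Section~\ref{Sec2} we describe the transverse locus and compute the poles of our volume forms. Theorem~\ref{thm:A} is proved in Section~\ref{Sec3} and Theorem~\ref{thm:B} in Section~\ref{Sec4}. Section~\ref{Sec5} treats complete flag varieties.

\subsection*{Notation and conventions}
The ground field is $\C$.
\begin{itemize}
\item $V$ is a flag variety, that is, a quotient of a semisimple group by a parabolic subgroup, and $\beta\neq0$ is an effective curve class. We put $d:=|\beta|$ and $m:=n+d$.
\item $\cX$ is the stack of $n$--pointed genus $0$ stable maps to $V$ of class $\beta$, and $X=\Mbar_{0,n}(V,\beta)$ is its coarse space.
\item On $\Mbar_{0,m}$, the cotangent line at the $j$--th point is $\LL_j$, and $\psi_j:=c_1(\LL_j)$. The boundary divisors are $\Delta_S=\Delta_{S^c}$ for $S\subset\{1,\dots,m\}$ with $2\le|S|\le m-2$.
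\end{itemize}

\section{Preliminaries}\label{Sec1}

\begin{definition}
A normal projective variety $Y$ is of \emph{Fano type} if there is an effective $\Q$--divisor $B$ such that $(Y,B)$ is klt and $-(K_Y+B)$ is ample. It is of \emph{Calabi--Yau type} if there is an effective $\Q$--divisor $B\sim_\Q-K_Y$ such that $(Y,B)$ is log canonical.
\end{definition}

\begin{remark}\label{rem:facts}
We use the following results.
\begin{itemize}
\item[(i)] A normal $\Q$--factorial projective variety $Y$ is of Fano type if and only if $-K_Y$ is big and $(Y,B)$ is klt for some effective $B\sim_\Q-K_Y$ \cite[Lemma--Definition~2.6]{PS09}.
\item[(ii)] A $\Q$--factorial variety of Fano type is a Mori dream space \cite[Corollary~1.3.2]{BCHM10}, and the spectrum of its Cox ring is log terminal \cite[Theorem~1.1]{GOST15}.
\item[(iii)] If $Y\to Y'$ is a surjective morphism of normal projective varieties and $Y$ is of Fano type, then so is $Y'$ \cite[Corollary~5.2]{FG12}.
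\end{itemize}
\end{remark}

\begin{lemma}\label{lem:moving}
Let a group $\sG$ act on a normal $\Q$--factorial projective variety $Y$, and let $U\subset Y$ be an open subset whose translates cover $Y$. Suppose that $B\sim_\Q-K_Y$ is an effective $\Q$--divisor such that:
\begin{itemize}
\item[(a)] $(U,B|_U)$ is klt;
\item[(b)] $U\setminus\Supp B$ is affine;
\item[(c)] every prime divisor contained in $Y\setminus U$ is a component of $B$.
\end{itemize}
Then $Y$ is of Fano type.
\end{lemma}

\begin{proof}
By (c), a regular function on $U\setminus\Supp B$ has poles only along $B$. By (b), finitely many such functions generate $\C(Y)$. Hence $B$ is big.

Choose $N\ge2$ such that $NB$ is a Cartier divisor in $|-NK_Y|$, and let $\mathfrak d$ be the linear system spanned by the translates of $NB$. Take a log resolution $\rho\colon Y'\to Y$ of $\mathfrak d$, and let $\Phi$ be the fixed part of $\rho^*\mathfrak d$. For general $D\in\mathfrak d$ we have $\rho^*D=M+\Phi$, where $M$ is smooth and has normal crossings with $\Phi$ and the exceptional locus. Let $E$ be an exceptional prime divisor or a component of $\Phi$. Its center meets $gU$ for some $g\in\sG$, so (a) gives
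\[
\tfrac1N\ord_E(D)=\tfrac1N\ord_E(\Phi)\le\ord_E(gB)<1+\ord_E(K_{Y'/Y}).
\]
Since $\frac1N<1$, the pair $(Y,\frac1ND)$ is klt. Now apply Remark~\ref{rem:facts}(i).
\end{proof}

Put $\kappa:=-K_V\cdot\beta$. Schubert curves have anticanonical degree at least $2$, so $\kappa\ge 2d$. By \cite{FP97,KP01}, $\cX$ is a smooth irreducible Deligne--Mumford stack of dimension $\dim V+\kappa+n-3$, and $X$ is normal, projective and $\Q$--factorial. The nodes of the source curve can be smoothed independently, so the boundary of $\cX$ is a divisor with normal crossings.

\begin{lemma}\label{lem:aut}
If $m\ge4$, then the stable maps with a nontrivial automorphism form a locus of codimension at least $2$ in $\cX$.
\end{lemma}

\begin{proof}
A map with smooth source and a nontrivial automorphism has the form $t\mapsto h(t^e)$ with $e\ge2$, and its markings lie in $\{0,\infty\}$. In particular $d\ge2$. The triples $(h,0,\infty)$ depend on $\dim V+\kappa/e-1$ parameters, so such maps have codimension at least $\kappa/2+n-2\ge d+n-2$. This number is at least $2$ if $m\ge4$, and it is positive whenever $n\ge1$.

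Consider now a general point of a boundary divisor. The last remark, applied to each of the two components with the node as a marking, shows that no nontrivial automorphism preserves the components. If an automorphism exchanges them, then $n=0$ and the two pointed maps are isomorphic. This is a condition of codimension $\kappa/2-2\ge d-2>0$ in the divisor.
\end{proof}

Thus for $m\ge4$ the map $\cX\to X$ is \'etale in codimension one. We identify divisors on $\cX$ and on $X$, and check the singularities of a pair on \'etale charts of $\cX$.

Let $\cP$ be the variety of morphisms $\PP^1\to V$ of class $\beta$ together with $n$ distinct points of $\PP^1$. It is a $\PGL_2$--torsor over the complement of the boundary of $\cX$. An invariant rational pluricanonical form on a $\PGL_2$--torsor descends to the base, by contraction with a basis of the Lie algebra, and its divisor is the pullback of the divisor of the descended form.

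We shall write volume forms $\Omega$ with rational exponents. This is shorthand for the pluricanonical form $\Omega^{\otimes N}$ with $N$ sufficiently divisible, so that signs play no role. The \emph{polar divisor} of $\Omega$ is $B_\Omega:=-\frac1N\dv(\Omega^{\otimes N})\sim_\Q-K$.

\section{Stable Maps Transverse to a Hyperplane}\label{Sec2}

In this section $V=\PP^r$ and $m\ge4$. Fix a hyperplane $\Pi\cong\PP^{r-1}$ and identify its complement with $\A^r$. Let $\cU\subset\cX$ be the open substack of maps $f$ such that the scheme $f^{-1}(\Pi)$ consists of $d$ distinct smooth unmarked points. By Bertini's theorem, the translates of $\cU$ under $\PGL_{r+1}$ cover $\cX$. In particular, every boundary divisor meets $\cU$, since it is invariant. The maps with smooth source and image in $\Pi$ have codimension at least $d+1\geq 2$. Hence the prime divisors in $\cX\setminus\cU$ are:
\begin{itemize}
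\item[-] for $1\le a\le n$, the divisor $L_a$ of maps sending the $a$--th marking to $\Pi$;
\item[-] for $d\ge2$, the divisor $T$ of maps tangent to $\Pi$.
\end{itemize}

Let $\widetilde\cU\to\cU$ be the $S_d$--torsor of orderings $z_1,\dots,z_d$ of $f^{-1}(\Pi)$. We denote the original markings by $z_{d+1},\dots,z_m$.

\begin{definition}
Let $\cW$ be the variety of triples consisting of a stable curve $(C,z_1,\dots,z_m)\in\Mbar_{0,m}$, points $u_1,\dots,u_d\in\Pi$ regarded as lines in $\C^r$, and a section
\[
g\in H^0\bigl(C,\OO_C(z_1+\dots+z_d)\bigr)\otimes\C^r
\]
whose polar part at $z_i$ lies in $T_{z_i}C\otimes u_i$ for $1\le i\le d$.
\end{definition}

Since $H^1(C,\OO_C)=0$, the polar parts can be prescribed arbitrarily. So $\cW$ is a vector bundle over $\Mbar_{0,m}\times\Pi^d$, and there is an exact sequence
\begin{equation}\label{eq:W}
0\longrightarrow\OO^{\oplus r}\longrightarrow\cW\longrightarrow\bigoplus_{i=1}^d\LL_i^\vee\otimes u_i^*\OO_\Pi(-1)\longrightarrow0.
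\end{equation}
Let $\epsilon_i$ be a local fiber coordinate on the $i$--th summand, and set $E_i:=\{\epsilon_i=0\}\subset\cW$.

\begin{proposition}\label{prop:chart}
There is an $S_d$--equivariant isomorphism $\cW\cong\widetilde\cU$.
\end{proposition}

\begin{proof}
Pull back the universal curve of $\Mbar_{0,m}$ to $\cW$, and consider on it the rational map $[1:g]$ to $\PP^r$. It is regular away from the sections $z_1,\dots,z_d$. Let $\tau$ be a local equation of the section $z_i$, and represent $u_i$ by a nowhere vanishing vector. Then $g=\epsilon_iu_i/\tau+g'$ with $g'$ regular, so
\[
[1:g]=[\tau:\epsilon_iu_i+\tau g']
\]
has base ideal $(\tau,\epsilon_i)$. Blowing up these $d$ disjoint smooth centers gives a flat family of nodal curves with a morphism to $\PP^r$. Over $E_i$ a rational tail is attached at $z_i$, and it maps isomorphically onto the line joining $g(z_i)\in\A^r$ to $u_i$. The preimage of $\Pi$ is the union of the strict transforms of $z_1,\dots,z_d$. The components of $C$ keep their number of special points, so these maps are stable. We obtain an equivariant morphism $\cW\to\widetilde\cU$.

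Conversely, take a point $f$ of $\widetilde\cU$ and regard its source as an $m$--pointed curve. A component of degree $e$ carries $e$ of the points $z_1,\dots,z_d$. Hence the unstable components are tails of degree one carrying a single $z_i$ and no other marking. Remove these tails, and move each such $z_i$ to the attaching point. What remains is a stable curve $C$ on which $f=[1:g]$. The triple $(C,(f(z_i))_{i\le d},g)$, where $f(z_i)$ is evaluated before the tails are removed, is the unique preimage of $f$ in $\cW$.

This description also shows that the points of $\widetilde\cU$ have no automorphisms. So $\cW\to\widetilde\cU$ is a bijective morphism onto a smooth algebraic space, and it is an isomorphism by Zariski's Main Theorem.
\end{proof}

\subsection*{Volume forms and their poles}
Let $t$ be the coordinate on $\PP^1$. A general parametrized map can be written as
\begin{equation}\label{eq:partial}
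f(t)=y_0+\sum_{i=1}^d\frac{y_i}{t-z_i},\qquad y_0,\dots,y_d\in\C^r.
\end{equation}
The functions $z_1,\dots,z_m$ and $y_0,\dots,y_d$ are \'etale coordinates on $\cP$ wherever all the $z_j$ are finite and $z_1,\dots,z_d$ are distinct. Let $y=(y_1|\cdots|y_d)$ be the $r\times d$ matrix of residues.

\begin{definition}
A \emph{symmetric monomial in minors} is a formal product $F=\prod_\delta\delta^{e_\delta}$ over the minors $\delta$ of $y$ of all positive sizes, with exponents $e_\delta\in\Q_{\ge0}$ which are invariant under permutations of the columns. We write $\deg F$ for the sum of the exponents of the minors involving the first column. For $d\ge2$, we write $\mu(F)$ for the sum of the exponents of the minors involving both the first and the second column.
\end{definition}

Such an $F$ is homogeneous of degree $\deg F$ in each column, so it defines an effective $\Q$--divisor $\dv F(u)$ on $\Pi^d$.

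Let $F$ have degree $r-\theta$. Put $\theta_j:=\theta$ for $j\le d$ and $\theta_j:=0$ for $j>d$. Let $c_{jk}=c_{kj}$, for $j\ne k$ in $\{1,\dots,m\}$, be rational numbers which are invariant under $S_d$ and satisfy
\begin{equation}\label{eq:balance}
\sum_{k\neq j}c_{jk}=2+2\theta_j\qquad(1\le j\le m).
\end{equation}
We consider the form
\begin{equation}\label{eq:Omega}
\Omega:=\frac{dz_1\cdots dz_m\;dy_0\,dy_1\cdots dy_d}{F(y)\prod_{j<k}(z_j-z_k)^{c_{jk}}},
\end{equation}
where $dy_i$ is the standard volume form on $\C^r$. For $S\subset\{1,\dots,m\}$ set
\begin{equation}\label{eq:bS}
b_S:=\sum_{j<k\ \text{in}\ S}c_{jk}-\sum_{j\in S}\theta_j-(|S|-2).
\end{equation}

\begin{proposition}\label{prop:poles}
The form $\Omega$ descends to $\cX$, and its polar divisor $B_\Omega$ has the following properties.
\begin{itemize}
\item[(i)] Its pullback to $\cW$ is $(1-\theta)\sum_iE_i+\sum b_S\Delta_S+\dv F(u)$, where the second sum runs over the boundary divisors of $\Mbar_{0,m}$.
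\item[(ii)] The coefficient of $L_a$ is $c_{1,d+a}$.
\item[(iii)] For $d\ge2$, the coefficient of $T$ is $\frac12\bigl(c_{12}+2\theta-(r-1-\mu(F))\bigr)$.
\end{itemize}
\end{proposition}

\begin{proof}
An element $\phi\in\PGL_2$ sends $z_j$ to $\phi(z_j)$ and $y_i$ to $\phi'(z_i)y_i$ for $i\geq1$. It translates $y_0$ by a function of the other coordinates. Moreover
\[
(\phi(z_j)-\phi(z_k))^2=\phi'(z_j)\phi'(z_k)(z_j-z_k)^2.
\]
Hence $\phi$ multiplies $\Omega$ by $\prod_j\phi'(z_j)^{1+\theta_j-\frac12\sum_kc_{jk}}$, which equals $1$ by \eqref{eq:balance}. The form is also $S_d$--invariant, so it descends.

(i) Over $M_{0,m}$ write $y_i=\epsilon_iu_i$, with one entry of $u_i$ normalized to $1$. Then $dy_i=\epsilon_i^{r-1}d\epsilon_i\,du_i$ and $F(y)=F(u)\prod_i\epsilon_i^{r-\theta}$. This proves the formula away from the divisors $\Delta_S$.

Near a general point of $\Delta_S$, contract the component carrying $S$. The parametrizations of the resulting smooth curves extend our $\PGL_2$--torsor across $\Delta_S$. Coordinates on the extension are obtained by substituting
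\[
z_j=s+q\zeta_j\quad(j\in S),\qquad y_i=q\eta_i\quad(i\in S,\ i\le d),
\]
where two of the $\zeta_j$ are normalized to $0$ and $1$. Indeed, $q$ is a local equation of $\Delta_S$, and $q\,\partial_t$ generates $\LL_i^\vee$ for $i\in S$. Under this substitution $\prod_{j\in S}dz_j$ contributes $q^{|S|-2}$. Each $i\in S$ with $i\le d$ contributes $q^r$ to the numerator and $q^{r-\theta}$ to the denominator. Each pair $j<k$ in $S$ contributes $q^{c_{jk}}$ to the denominator. So the order of the pole is $b_S$.

(ii) At a general point of $L_a$ we have, say, $z_1=z_{d+a}$. The functions in \eqref{eq:partial} are still coordinates there, and the claim is read off from \eqref{eq:Omega}.

(iii) At a general point of $T$ exactly two of the poles coincide, say $z_1$ and $z_2$. Put $z_1=s+q$, $z_2=s-q$, and define $v,w\in\C^r$ by
\[
y_1=\frac12\Bigl(w+\frac vq\Bigr),\qquad y_2=\frac12\Bigl(w-\frac vq\Bigr),\qquad\text{so that}\qquad
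\frac{y_1}{t-z_1}+\frac{y_2}{t-z_2}=\frac{v+w(t-s)}{(t-s)^2-q^2}.
\]
Then $s,q^2,v,w$ replace $z_1,z_2,y_1,y_2$ as \'etale coordinates on $\cP$, and $T=\{q^2=0\}$. Up to a constant,
\[
dz_1\,dz_2\,dy_1\,dy_2=q^{-1-r}\,ds\,d(q^2)\,dv\,dw.
\]
A minor involving exactly one of the first two columns has a simple pole in $q$. So does a minor involving both, because $y_1\wedge y_2=(v\wedge w)/2q$. Hence $F$ has a pole of order $2(r-\theta)-\mu(F)$ in $q$, and $\Omega$ has a pole of order
\[
1+r+c_{12}-2(r-\theta)+\mu(F)=c_{12}+2\theta-(r-1-\mu(F))
\]
in $q$. The coefficient of $T$ is half of this number.
\end{proof}

\section{Log Fano Structures on Spaces of Rational Curves in \texorpdfstring{$\PP^r$}{Pr}}\label{Sec3}

By Proposition~\ref{prop:poles}(iii), we need a monomial $F$ with mild singularities and with $\mu(F)$ large. For $1-r\le s\le d-1$, let $\delta_s$ be the minor of $y=(y_{ai})$ whose main diagonal consists of all the entries with $i-a=s$. Set
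\[
P:=\prod_{s=1-r}^{d-1}\delta_s.
\]
Products of minors with a squarefree initial term are familiar from the theory of Frobenius splitting; see \cite{Knu09}. We need the following version in characteristic zero.

\begin{lemma}\label{lem:lc}
The pair $(\A^{rd},\dv P)$ is log canonical.
\end{lemma}

\begin{proof}
Give $y_{ai}$ the weight $(a-i)^2$. By the rearrangement inequality, the unique term of least weight in a minor is the product of its diagonal entries. So the unique term of least weight in $P$ is $\prod_{a,i}y_{ai}$. Rescaling the variables according to these weights gives a family of polynomials $P_\lambda$ with $P_0=\prod y_{ai}$, and with $P_\lambda$ equal to $P$ up to a constant and a linear change of coordinates for $\lambda\ne0$. The log canonical threshold at the origin is lower semicontinuous in families \cite{DK01}, so the pair is log canonical near the origin. As $P$ is homogeneous, it is log canonical everywhere.
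\end{proof}

For $d\ge2$ define
\[
\nu(r,d):=\binom d2^{-1}\sum_{1\le i<j\le d}\min\{j-i-1,\ r-1\}.
\]
The average of $j-i$ over all pairs is $\frac{d+1}3$. Therefore
\begin{equation}\label{eq:nu}
\nu(r,d)\le\frac{d-2}3,\qquad\nu(1,d)=0,\qquad\nu(2,5)=\frac35.
\end{equation}

\begin{proposition}\label{prop:F}
Let $\theta$ be rational with $0<\theta<\min\{1,2/d\}$. There is a symmetric monomial in minors $F$ of degree $r-\theta$ such that $(\Pi^d,\dv F(u))$ is klt. For $d\ge2$, it can be chosen with $r-1-\mu(F)$ arbitrarily close to $\nu(r,d)$.
\end{proposition}

\begin{proof}
Write $P=P_1P_2$, where $P_1$ is the product of the $\delta_s$ of size one. Let $F_1$ and $F_2$ be the geometric means of $P_1$ and $P_2$ over all permutations of the columns. An average of log canonical boundaries is log canonical, so $(\A^{rd},\dv(F_1F_2))$ is log canonical by Lemma~\ref{lem:lc}.

The minor $\delta_s$ involves the column $i$ if and only if $i-r\le s\le i-1$. Hence $\deg F_1+\deg F_2=r$, and two columns $i<j$ occur together in exactly $r-\min\{j-i,r\}$ of the $\delta_s$. The latter gives $r-1-\mu(F_2)=\nu(r,d)$. Furthermore, $\deg F_1=2/d$ if $r,d\ge2$, and $\deg F_1=r$ otherwise. In both cases $0<\theta<\deg F_1$.

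Take a rational number $e_2<1$ close to $1$, and define $e_1$ by $e_1\deg F_1+e_2\deg F_2=r-\theta$. Then $0<e_1<1$. So $F:=F_1^{e_1}F_2^{e_2}$ defines a klt pair on $\A^{rd}$, and hence on $\Pi^d$, because $(\A^r\setminus\{0\})^d\to\Pi^d$ is smooth and surjective. Finally, $\mu(F)=e_2\,\mu(F_2)$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $m\ge4$. Suppose that a rational number $0<\theta<\min\{1,2/d\}$ and positive $S_d$--invariant rational numbers $c_{jk}$ satisfy \eqref{eq:balance}, together with
\[
0<b_S<1\quad\text{for }2\le|S|\le m/2,\qquad\text{and}\qquad c_{12}+2\theta>\nu(r,d)\quad\text{if }d\ge2.
\]
Then $\Mbar_{0,n}(\PP^r,d)$ is of Fano type.
\end{proposition}

\begin{proof}
Choose $F$ as in Proposition~\ref{prop:F}, with $r-1-\mu(F)<c_{12}+2\theta$ if $d\geq 2$. We apply Lemma~\ref{lem:moving} to $B_\Omega$ and to the coarse space $U=\cW/S_d$ of $\cU$.

By Proposition~\ref{prop:poles}, $B_\Omega$ is effective and contains $T$ and all the $L_a$. This is condition (c). By \eqref{eq:W}, the pair induced on $\cW$ is locally the product of $(\Pi^d,\dv F(u))$ with a simple normal crossings pair whose coefficients are $1-\theta$ and $b_S$. Hence it is klt, which gives (a).

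The divisor $\dv F(u)$ has positive degree on each factor of $\Pi^d$, or else $\Pi^d$ is a point. So its complement $A\subset\Pi^d$ is affine. The complement of $\Supp B_\Omega$ in $\cW$ is obtained from a vector bundle over the affine variety $M_{0,m}\times A$ by removing the Cartier divisors $E_i$. It is therefore affine, and so is its quotient by $S_d$. This is (b).
\end{proof}

\begin{theorem}\label{thm:positive}
The variety $\Mbar_{0,n}(\PP^r,d)$ is of Fano type in the following cases:
\begin{itemize}
\item[(i)] $(n,d)=(0,5)$ and $r$ is arbitrary;
\item[(ii)] $n+d\le6$, and either $d\le4$, or $d=5$ and $r\le2$, or $d=6$ and $r=1$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Here $m=5$. Take $\theta=\frac14$ and $c_{jk}=\frac58$ for all $j\neq k$. Then \eqref{eq:balance} holds, $b_S=\frac18$ for $|S|=2$, and $c_{12}+2\theta=\frac98>1\ge\nu(r,5)$. So Proposition~\ref{prop:criterion} applies.

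(ii) The forgetful morphisms are surjective, so by Remark~\ref{rem:facts}(iii) we may assume that $m=6$. For rational $\theta$ with $0<\theta<\frac2{3d}$, set
\begin{equation}\label{eq:csix}
c_{jk}:=\frac25+\frac{\theta_j+\theta_k}2-\frac{d\theta}{10}.
\end{equation}
These numbers are positive, and they satisfy \eqref{eq:balance} because $\sum_j\theta_j=d\theta$. From \eqref{eq:bS} we find
\begin{equation}\label{eq:bsix}
b_{\{j,k\}}=\frac25-\frac{\theta_j+\theta_k}2-\frac{d\theta}{10},\qquad\qquad b_S=\frac15-\frac{3d\theta}{10}\quad\text{for }|S|=3.
\end{equation}
Since $\theta_j+\theta_k\le d\theta<\frac23$, all these numbers lie strictly between $0$ and $1$. This settles the case $d=1$.

Let $d\ge2$. As $\theta$ tends to $\frac2{3d}$, the number $c_{12}+2\theta$ tends to $\frac13+\frac2d$. Hence Proposition~\ref{prop:criterion} applies as soon as
\begin{equation}\label{eq:final}
\nu(r,d)<\frac13+\frac2d.
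\end{equation}
For $d\le4$, \eqref{eq:nu} gives $\nu(r,d)\le\frac23<\frac56\le\frac13+\frac2d$. For $d=5$ and $r\le2$ it gives $\nu(r,5)\le\frac35<\frac{11}{15}$. For $r=1$ the left hand side of \eqref{eq:final} vanishes.
\end{proof}

Theorem~\ref{thm:A} follows from Theorem~\ref{thm:positive} and Remark~\ref{rem:facts}(ii).

\begin{example}[Rational quintics]
As a check, we compare Proposition~\ref{prop:poles} with the known canonical class. Let $(n,d)=(0,5)$ and $r\ge4$. Denote by $H$ the divisor of curves meeting a linear space of codimension two, and by $\Delta_{1|4}$, $\Delta_{2|3}$ the boundary divisors. Take $\theta=\frac14$ and the limiting value $\mu(F)=r-2$. The closure of $\dv F(u)$ has class $(\deg F)H-\frac12\mu(F)T$, since a minor in the points $f(z_i)$ vanishes when two of its columns collide. So
\[
B_\Omega\equiv\frac34\Delta_{1|4}+\frac18\Delta_{2|3}+\frac1{16}T+\Bigl(r-\frac14\Bigr)H-\frac{r-2}2T.
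\]
By the relation $5T\equiv4H+4\Delta_{1|4}+6\Delta_{2|3}$ of \cite{P99}, this equals
\[
(r+1)\Bigl(H-\frac12T\Bigr)+2\Delta_{1|4}+2\Delta_{2|3},
\]
which is the anticanonical class found in \cite{P97}.
\end{example}

\begin{remark}
We have $\nu(2,6)=\frac23$ and $\nu(3,5)=\frac9{10}$. So \eqref{eq:final} fails exactly in the two families excluded from Theorem~\ref{thm:A}.
\end{remark}

\section{Anticanonical Divisors along Unions of Concurrent Lines}\label{Sec4}

In this section $V$ is an arbitrary flag variety. Let $\Delta_k$ be the sum of the distinct divisors $\Delta_S\subset\Mbar_{0,m}$ with $|S|=k$, and put $\psi:=\sum_j\psi_j$. Recall that
\begin{equation}\label{eq:KM}
K_{\Mbar_{0,m}}=\psi-2\sum_{k=2}^{\lfloor m/2\rfloor}\Delta_k,\qquad
\psi=\sum_{k=2}^{\lfloor m/2\rfloor}\frac{k(m-k)}{m-1}\Delta_k.
\end{equation}
By Keel and McKernan \cite[Theorem~1.3]{KM13}, the classes $\Delta_k$ are linearly independent, and every effective $S_m$--invariant divisor is linearly equivalent to a nonnegative rational combination of them.

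We restrict anticanonical divisors to the family of maps obtained by attaching $d$ lines to a contracted curve. For $V=\PP^r$, families of this kind serve as test families in \cite{CHS09}.

\begin{theorem}\label{thm:negative}
Let $m\ge7$, and let $B\sim_\Q-K_X$ be effective. Then $(X,B)$ is not klt. If $m\ge8$, it is not log canonical.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:aut} we may work on $\cX$. Write $\beta=\beta_1+\dots+\beta_d$ as a sum of classes of Schubert curves, and let $Y$ be a connected component of the smooth projective variety
\[
\Mbar_{0,1}(V,\beta_1)\times_V\dots\times_V\Mbar_{0,1}(V,\beta_d).
\]
Attaching the $i$--th curve at the $i$--th marking of a contracted stable curve gives an unramified morphism
\[
\iota\colon\Mbar_{0,m}\times Y\longrightarrow\cX
\]
of codimension $d$. Its normal bundle $\mathcal N$ is the direct sum, over the $d$ new nodes, of the tensor products of the two tangent lines. On a slice $\Mbar_{0,m}\times\{p\}$ we therefore have
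\[
\mathcal N^\vee=\LL_1\oplus\dots\oplus\LL_d,\qquad\iota^*(-K_\cX)=-K_{\Mbar_{0,m}}-\psi_1-\dots-\psi_d.
\]

Write $NB=\dv(\sigma)$ with $\sigma\in H^0(\cX,-NK_\cX)$. \'Etale locally $\iota$ is a closed embedding; let $e\ge0$ be the order of vanishing of $\sigma$ along it. The term of order $e$ of $\sigma$ is a nonzero section of $\iota^*\OO(-NK_\cX)\otimes\Sym^e\mathcal N^\vee$, and it remains nonzero on a general slice. Hence there are integers $e_i\ge0$ with $\sum e_i=e$ such that
\[
-NK_{\Mbar_{0,m}}+\sum_{i=1}^d(e_i-N)\psi_i
\]
is effective. Averaging over $S_m$ shows that $-K_{\Mbar_{0,m}}+\lambda\psi$ is $\Q$--effective, where $\lambda=\frac1m\bigl(\frac eN-d\bigr)$. Its coefficient along $\Delta_3$ must be nonnegative. By \eqref{eq:KM}, this says that
\[
2-(1-\lambda)\frac{3(m-3)}{m-1}\ge0,\qquad\text{that is,}\qquad\frac eN\ge d+\frac{m(m-7)}{3(m-3)}.
\]
On an \'etale chart, blow up the smooth center of codimension $d$ defined by $\iota$. The resulting divisor has log discrepancy $d-e/N$ with respect to $B$. This number is at most $0$ for $m\ge7$, and it is negative for $m\ge8$.
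\end{proof}

Theorem~\ref{thm:B} follows, in view of Remark~\ref{rem:facts}(i).

\section{Stable Maps to Complete Flag Varieties}\label{Sec5}

Let $V=\sG/\sB$ with $\sG$ of rank $\ell$, let $o\in V$ be the point fixed by $\sB$, and let $\sN$ be the unipotent radical of an opposite Borel subgroup. We identify $\sN$ with the open cell $\sN\cdot o$. Its complement is the union $D=D_1+\dots+D_\ell$ of the Schubert divisors, and the invariant volume form $\omega_\sN$ has divisor $-2D$ on $V$. Put $d_k:=D_k\cdot\beta$, so that $d=\sum d_k$.

Let $V^\circ$ be the union of the $\sN$--orbits of codimension at most one. Every point outside $V^\circ$ lies on at least two of the $D_k$, because a Weyl group element of length at least two involves two distinct simple reflections. Let $x_1,\dots,x_\ell\colon\sN\to\C$ be the additive characters attached to the simple roots. Finally, let $Y^\circ\subset(\PP^1)^\ell$ be the open set where at most one coordinate is infinite.

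\begin{lemma}\label{lem:torsor}
The map $(x_1,\dots,x_\ell)$ extends to a morphism $V^\circ\to Y^\circ$ which is a torsor under $[\sN,\sN]$. The divisor $D_k\cap V^\circ$ is the pullback of $\{x_k=\infty\}$.
\end{lemma}

\begin{proof}
Consider the $k$--th minimal parabolic subgroup containing $\sN$, and let $\sN_k=\ker x_k$ be its unipotent radical. The orbit of $o$ under this parabolic subgroup is the union of the open cell and of the dense cell of $D_k$. It is isomorphic to $\sN_k\times\PP^1$, with $x_k$ as the coordinate on $\PP^1$. The subgroup $[\sN,\sN]\subset\sN_k$ acts by translations on the first factor, and the other $x_j$ identify $\sN_k/[\sN,\sN]$ with $\A^{\ell-1}$.
\end{proof}

Assume $m\ge4$, and let $\cU\subset\cX$ be the open substack of maps $f$ such that the scheme $f^{-1}(D)$ consists of $d$ distinct smooth unmarked points. These maps have image in $V^\circ$. By Kleiman's transversality theorem, the $\sG$--translates of $\cU$ cover $\cX$. Fix a partition $\{1,\dots,d\}=\bigsqcup I_k$ with $|I_k|=d_k$, and let $\widetilde\cU\to\cU$ be the finite \'etale cover on which the points of $f^{-1}(D_k)$ are labeled $z_i$, $i\in I_k$.

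\begin{proposition}\label{prop:chartflag}
The stack $\widetilde\cU$ is an $\sN$--torsor over the total space of $\bigoplus_{i\le d}\LL_i^\vee$ on $\Mbar_{0,m}$. For $i\in I_k$, the $i$--th fiber coordinate is the polar part of $x_k\circ f$ at $z_i$.
\end{proposition}

\begin{proof}
Apply the construction of Proposition~\ref{prop:chart}, with $r=1$, to each of the $\ell$ coordinates; the centers of the blow--ups are disjoint. It identifies the labeled transverse stable maps to $Y^\circ$ with the vector bundle on $\Mbar_{0,m}$ with fiber
\[
\bigoplus_k H^0\Bigl(C,\OO_C\Bigl(\sum_{i\in I_k}z_i\Bigr)\Bigr).
\]
This is a torsor under $\C^\ell=\sN/[\sN,\sN]$ over the total space in the statement.

On a family of nodal curves of genus $0$, a torsor under a unipotent group is pulled back from the base, since $H^0(\OO)=\C$ and $H^1(\OO)=0$ on the fibers. By Lemma~\ref{lem:torsor}, the lifts of a map from $Y^\circ$ to $V^\circ$ therefore form a torsor under $[\sN,\sN]$. A lift contracts the same components as the original map, so stability is unaffected.
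\end{proof}

On $\cP$, let $y_i$ be the residue of $x_k\circ f$ at $z_i$ for $i\in I_k$, and let $\ev_\infty$ be the evaluation at $\infty\in\PP^1$. The functions $z_j$ and $y_i$ are $\sN$--invariant. Set
\[
\omega:=\ev_\infty^*\omega_\sN\wedge dz_1\cdots dz_m\wedge\frac{dy_1}{y_1}\cdots\frac{dy_d}{y_d}.
\]

\begin{lemma}\label{lem:omega}
On the open subset of $\cP$ where the $n$ markings are finite, $\dv\omega=-2\ev_\infty^*D$.
\end{lemma}

\begin{proof}
Let $Z\subset\Mor_\beta(\PP^1,V)$ be the fiber of $\ev_\infty$ over $o$. By \cite{FKMM99}, $Z$ carries a symplectic form with the following description. On a dense open set there are \'etale coordinates $z_i$ and $\tilde y_i=y_i\prod_{j\in I_k\setminus\{i\}}(z_i-z_j)$, for $i\in I_k$. In these coordinates $\{z_i,z_j\}=0$, and $\{z_i,\tilde y_j\}$ is a nonzero constant multiple of $\tilde y_i$ for $i=j$ and vanishes for $i\neq j$.

The top exterior power of the symplectic form is thus a constant multiple of $\omega_Z:=\prod_i dz_i\wedge dy_i/y_i$. So $\omega_Z$ is regular and nowhere zero on $Z$. It is invariant under the maximal torus, which rescales the $y_i$. It is also invariant under the unipotent radical of $\sB$, because an affine space has no nonconstant units. Hence it extends to a $\sG$--invariant trivialization of the relative canonical bundle of $\Mor_\beta(\PP^1,V)\to V$. The lemma follows from $\dv\omega_\sN=-2D$.
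\end{proof}

\begin{theorem}\label{thm:flags}
The variety $\Mbar_{0,n}(\sG/\sB,\beta)$ is of Fano type if and only if $n+|\beta|\le6$.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:negative}. For the converse we may assume $m=6$, by Remark~\ref{rem:facts}(iii). For rational $\theta$ with $0\le\theta<\frac2{3d}$, take $c_{jk}$ as in \eqref{eq:csix} and put
\[
\Omega_\theta:=\prod_{i\le d}y_i^{\theta}\ \prod_{j<k}(z_j-z_k)^{-c_{jk}}\ \omega.
\]
This is the form \eqref{eq:Omega} for $r=1$ and $F=\prod y_i^{1-\theta}$, with $dy_0$ replaced by the invariant volume form along the fibers of the torsor of Proposition~\ref{prop:chartflag}. So the proof of Proposition~\ref{prop:poles}(i) shows that $\Omega_\theta$ descends to $\cX$, and that its polar divisor on $\widetilde\cU$ is
\[
(1-\theta)\sum E_i+\sum b_S\Delta_S,
\]
where $E_i$ is the zero locus of the $i$--th fiber coordinate. For $\theta>0$, by \eqref{eq:bsix}, this is a simple normal crossings divisor with coefficients strictly between $0$ and $1$. Its complement is an $\sN$--torsor over an affine variety, hence affine.

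By Lemma~\ref{lem:moving}, it remains to show that for small $\theta>0$ the form $\Omega_\theta$ has a pole along each of the finitely many prime divisors in $\cX\setminus\cU$. The order of the pole is an affine function of $\theta$, so it suffices to prove this for
\[
\Omega_0=\prod_{j<k}(z_j-z_k)^{-2/5}\,\omega.
\]
The boundary divisors of $\cX$ are $\sG$--invariant, so they meet $\cU$. Hence a prime divisor in $\cX\setminus\cU$ corresponds to a $\PGL_2$--invariant prime divisor $E\subset\cP$. At its general point the $n$ markings are finite.

Suppose first that $E\not\subset\ev_\infty^{-1}(D)$. At a general point of $E$ all the $z_j$ are then finite, and two of them coincide, since the map does not belong to $\cU$. By Lemma~\ref{lem:omega}, $\omega$ does not vanish along $E$. So $\Omega_0$ has a pole there.

Otherwise $E=\ev_\infty^{-1}(D_k)$ for some $k$. Indeed, this preimage is irreducible, because $\cP$ is an irreducible smooth homogeneous bundle over the simply connected variety $V$. Since $E$ is $\PGL_2$--invariant, every map of class $\beta$ which meets $D_k$ has image inside $D_k$. This forces $d_k=0$. At a general point of $E$, the point $f(\infty)$ lies on no other component of $D$, so again all the $z_j$ are finite. By Lemma~\ref{lem:omega}, $\Omega_0$ has a pole of order at least $2$ along $E$.
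\end{proof}

\end{document}
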